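\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thm-restate}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
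\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{Decomposability via best rank-one approximations is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Repeatedly subtracting a best rank-one approximation from a matrix leads to zero, in a number of steps equal to the rank. For a tensor of order at least three the process can go on forever, and one would like to describe the tensors on which it stops. We show that no algorithm recognizes these tensors, even in a fixed format. For every recursively enumerable set of natural numbers, we construct integer tensors $\sA$ and $\sB$ such that the process stops on $2^a\sA+\sB$ exactly when $a$ is in the set. This holds however ties are broken, and even if one may subtract any singular vector tuple whose singular value is close enough to the largest. We obtain the same conclusion for greedy coordinate descent. When all singular vector tuples are allowed, we show that every tensor, padded with zeros, is a limit of decomposable tensors, and that shortest decompositions have unbounded length for $4\times4\times4$ tensors.
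\end{abstract}

\maketitle

\section{Introduction}

The singular value decomposition of a matrix can be found greedily. By the Schmidt--Eckart--Young theorem \cite{EY36}, subtracting a best rank-one approximation lowers the rank by one, so a matrix of rank $r$ is exhausted after $r$ subtractions.

The same procedure, known as deflation, makes sense for tensors. The critical points of the distance from a tensor to the set of rank-one tensors are given by its singular vector tuples \cite{Lim05}. We call them critical rank-one approximations. Those of largest norm are the best rank-one approximations, and their norm is the spectral norm $\|\cdot\|_\sigma$ of the tensor. Algorithm~\ref{alg} has a parameter $\tau$ that specifies which critical points may be subtracted.

\begin{algorithm}[htbp]
\caption{Deflation with threshold $\tau\in[0,1]$}\label{alg}
\begin{algorithmic}[1]
\State $\sS\gets\T$, where $\T\in\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ is the input
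\While{$\sS\neq0$}
\State Choose a critical rank-one approximation $x$ of $\sS$ with $\|x\|\geq\tau\|\sS\|_\sigma$
\State Record $x$ and set $\sS\gets\sS-x$
\EndWhile
\end{algorithmic}
\end{algorithm}

An execution of the algorithm is a \emph{$\tau$-run}. A $1$-run subtracts best rank-one approximations, and a $0$-run subtracts arbitrary critical ones. A terminating run writes $\T$ as a finite sum of rank-one tensors, whose number is its \emph{length}. We say that $\T$ is \emph{greedily decomposable} if some $1$-run terminates, and \emph{decomposable} if some $0$-run terminates.

The residuals of a $1$-run always tend to zero, see \cite[Proposition 2.6]{RHST24}, but they need not reach it. Deflation recovers orthogonally decomposable (odeco) tensors \cite{ZG01}. In general a step can increase the rank \cite{SC10}, and the Schmidt--Eckart--Young theorem fails \cite{VNVM14}. Horobe\c{t} and Turatti \cite{HT23} asked for the closure of the set of decomposable tensors. They showed that for symmetric tensors and symmetric approximations it is the variety of weakly odeco tensors. Ribot, Horobe\c{t}, Seigal and Turatti \cite{RHST24} studied the problem without symmetry. They proved that a decomposition is valid in every order if and only if it is \emph{two-orthogonal}, meaning that any two summands are orthogonal in at least two factors. They also bounded the length of such a decomposition in terms of the format. The two-orthogonal tensors therefore form a semialgebraic set, in which membership is decidable \cite{Tar51}. This leaves the order-dependent decompositions, which are the subject of this paper.

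\begin{Example}\label{ex:intro}
Write $e_{ijk}=e_i\otimes e_j\otimes e_k$, where $\{e_0,e_1\}$ is an orthonormal basis of $\R^2$, and let
\[
\T=e_{011}+e_{101}+e_{110}+\mu\,e_{111}.
\]
If $\mu=0$, then $\T$ is two-orthogonal and its three terms can be subtracted in any order. If $\mu\neq0$, we will see in Section~\ref{sec:critical} that no run terminates. Nevertheless, $\T$ is a limit of decomposable $4\times4\times4$ tensors.
\end{Example}

Our main result is that deflation can carry out an arbitrary computation, reaching zero exactly when the computation halts. Recall that a subset of $\NN$ is recursively enumerable if it is the set of inputs on which some computer program halts.

\begin{restatable}{Theorem}{universal}\label{thm:universal}
Let $d\geq3$ and $2^{1-d/2}<\tau\leq1$, and let $\Omega\subseteq\NN$ be recursively enumerable. There exist $n$ and tensors $\sA,\sB\in(\R^n)^{\otimes d}$ with integer entries such that the following holds for all $a\in\NN$. If $a\in\Omega$, then every $\tau$-run on $2^a\sA+\sB$ terminates. If $a\notin\Omega$, then no $\tau$-run on $2^a\sA+\sB$ terminates.
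\end{restatable}

For order three one can take $\tau=3/4$, and any fixed $\tau>0$ is covered once the order is large. The case $\tau=1$ rules out an effective description of the greedily decomposable tensors.

\begin{restatable}{Corollary}{undecidable}\label{cor:undecidable}
For every $d\geq3$ there exists $n$ such that, in each fixed format with $n_1,\dots,n_d\geq n$, the following hold.
\begin{enumerate}
\item It is undecidable whether an integer tensor is greedily decomposable.
\item No computable function of the entries of a greedily decomposable integer tensor bounds the length of its shortest terminating $1$-run.
\item The set of greedily decomposable tensors is not semialgebraic.
\end{enumerate}
\end{restatable}

Finding one best rank-one approximation is NP-hard \cite{HL13}, but this plays no role here. In our runs every step is a rational computation with a fixed finite list of candidates. Earlier undecidability results for tensors concern rank over the integers \cite{Shi16} and products of the slices of a tensor \cite[Section 12]{HL13}. In both of these the unknowns are discrete, whereas Algorithm~\ref{alg} only optimizes over the real numbers.

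The proof passes through a second classical algorithm. Given a positive definite matrix $G$ with unit diagonal, \emph{greedy coordinate descent} (the Gauss--Southwell method) repeatedly picks an index $\alpha$ maximizing $|(Gc)_\alpha|$ and minimizes $c^\top Gc$ over the coordinate $c_\alpha$. Equivalently, it is matching pursuit \cite{MZ93} for a basis with Gram matrix $G$. Matching pursuit is known to display chaotic behavior \cite{DMA97}. We show that its termination is undecidable.

\begin{restatable}{Theorem}{descent}\label{thm:descent}
For every recursively enumerable $\Omega\subseteq\NN$ there exist a rational positive definite matrix $G$ with unit diagonal and integer vectors $c_A,c_B$ such that greedy coordinate descent started at $2^ac_A+c_B$ reaches zero if and only if $a\in\Omega$, however ties are broken.
\end{restatable}

Our last result is about the case $\tau=0$, which is the setting of \cite{HT23,RHST24}. We do not settle decidability in this case. We show that the length bound for two-orthogonal decompositions has no counterpart, and that after padding with zeros every tensor lies in the closure considered in \cite{HT23}.

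\begin{restatable}{Theorem}{density}\label{thm:density}
Let $d\geq3$ and $\Delta=2n_1\cdots n_d$. Every tensor in $\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ is a Euclidean limit of decomposable tensors in $\R^{n_1+\Delta}\otimes\cdots\otimes\R^{n_d+\Delta}$. Moreover, there are decomposable tensors in $(\R^4)^{\otimes3}$ whose shortest terminating $0$-runs are arbitrarily long.
\end{restatable}

In Section~\ref{sec:odeco} we construct linear spaces of tensors on which deflation acts as coordinate descent for a prescribed matrix. In Section~\ref{sec:machines} we choose the matrix so that coordinate descent simulates a register machine, and we prove Theorems~\ref{thm:universal} and~\ref{thm:descent}. Section~\ref{sec:critical} contains the proof of Theorem~\ref{thm:density} and some open questions.

\section{Mutually critical odeco tensors}\label{sec:odeco}

Fix $d\geq3$ and let $[m]=\{1,\dots,m\}$. We use the Euclidean inner product and view tensors as multilinear forms. For $u=u^{(1)}\otimes\cdots\otimes u^{(d)}$, let $\sS_k(u)$ be the vector obtained by contracting $\sS$ with every factor of $u$ except the $k$-th. If the factors are unit vectors and $\sS_k(u)=\lambda u^{(k)}$ for all $k$, then $u$ is a \emph{singular vector tuple} of $\sS$ with \emph{singular value} $\lambda=\langle\sS,u\rangle$. We allow $\lambda$ to be negative or zero. The \emph{critical rank-one approximations} of $\sS$ are the resulting tensors $\lambda u$ with $\lambda\neq0$. We call $\lambda u$ \emph{dominant} if $|\lambda|\geq\tau\|\sS\|_\sigma$.

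Let $\sN_u$ be the space of tensors $\sS$ with $\sS_k(u)=0$ for all $k$. A nonzero rank-one tensor $x$ is a critical rank-one approximation of $\sS$ if and only if $\sS-x\in\sN_x$. A rank-one tensor lies in $\sN_u$ if and only if it is orthogonal to $u$ in at least two factors; compare \cite[Theorem~1.2]{RHST24}.

In Sections~\ref{sec:odeco} and~\ref{sec:machines} we assume $2^{1-d/2}<\tau\leq1$ and write $\kappa=d-2$.

\subsection{Overlaps of frames}

\begin{Definition}
A \emph{frame} is a tuple $F=(F^{(1)},\dots,F^{(d)})$ of orthogonal $n\times n$ matrices. Its \emph{atoms} are the $n$ tensors $F^{(1)}e_i\otimes\cdots\otimes F^{(d)}e_i$, and $\sY_F$ denotes their sum, an odeco tensor. Two frames $F,F'$ \emph{have overlap $g$} if the matrices $W^{(k)}=(F^{(k)})^\top F'^{(k)}$ satisfy
\[
\prod_{l\neq k}W^{(l)}_{ij}=g\,W^{(k)}_{ij}\qquad\text{for all }k\in[d]\text{ and }i,j\in[n].
\]
\end{Definition}

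The condition is symmetric in $F$ and $F'$, and a frame has overlap $1$ with itself. Overlap $0$ means that each atom of $F$ is orthogonal to each atom of $F'$ in at least two factors. Overlaps multiply when we take Kronecker products of frames, factor by factor. The point of the definition is the following property.

\begin{Lemma}\label{lem:overlap}
If $F$ and $F'$ have overlap $g$, then every atom of $F$ is a singular vector tuple of $\sY_{F'}$ with singular value $g$.
\end{Lemma}

\begin{proof}
For the $i$-th atom $x$ of $F$ we have
\[
(\sY_{F'})_k(x)=\sum_j\Big(\prod_{l\neq k}W^{(l)}_{ij}\Big)F'^{(k)}e_j=g\sum_jW^{(k)}_{ij}F'^{(k)}e_j=gF^{(k)}e_i.\qedhere
\]
\end{proof}

Suppose that all entries of all $W^{(k)}$ are $\pm1/h$, and that $\prod_kW^{(k)}_{ij}$ has the same sign $\varsigma$ for all $i,j$. Then the overlap is $\varsigma h^{-\kappa}$. We use this in two examples. Recall that a Hadamard matrix of order $h$ is an $h\times h$ matrix with entries $\pm1$ and orthogonal rows. Latin squares and Hadamard matrices were combined in a related way in \cite{WB05} to construct mutually unbiased bases.

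\begin{Example}\label{ex:hadamard}
Let $\Theta$ be a Hadamard matrix of order $h$, indexed by $\ZZ/h$. Index the coordinates of $\R^{h^2}$ by the triples $i\in(\ZZ/h)^3$ with $i_1+i_2+i_3=0$, and set
\[
(W_1)_{ij}=\tfrac1h\Theta_{i_2j_2}\Theta_{i_3j_3},\qquad
(W_2)_{ij}=\tfrac1h\Theta_{i_1j_1}\Theta_{i_3j_3},\qquad
(W_3)_{ij}=\tfrac1h\Theta_{i_1j_1}\Theta_{i_2j_2}.
\]
Any two entries of a triple determine the third. So each of these matrices equals $\frac1h\Theta\otimes\Theta$ up to reindexing, and is orthogonal. Their entrywise product is positive. For a sign $\varsigma$, take the frame $(\varsigma W_1,W_2,W_3,W_1,\dots,W_1)$ if $d$ is odd, and $(\varsigma W_1,W_1,\dots,W_1)$ if $d$ is even. It has overlap $\varsigma h^{-\kappa}$ with the identity frame $(I,\dots,I)$.
\end{Example}

\begin{Example}\label{ex:F4}
Let $\chi$ be a nontrivial additive character of $\mathbb F_4=\{0,1,\omega,\omega^2\}$. Define $t,\theta\in\mathbb F_4^d$ by $t=(1,\omega,\omega^2,0,\dots,0)$, with $\theta=(1,\omega,\omega^2,1,\dots,1)$ for odd $d$ and $\theta=(1,\dots,1)$ for even $d$. Then $\sum_k\theta_k=\sum_k\theta_kt_k=0$. Consider three frames in $\R^4$, indexed by $\mathbb F_4$:
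\[
\Phi_0^{(k)}=I,\qquad\Phi_1^{(k)}e_i=e_{i+t_k},\qquad(\Phi_2^{(k)})_{ij}=\tfrac12\chi(\theta_kij).
\]
The frames $\Phi_0$ and $\Phi_1$ have overlap $0$, because $t_1,t_2,t_3$ are distinct. The matrices $W^{(k)}$ from $\Phi_0$ and from $\Phi_1$ to $\Phi_2$ have entries $\frac12\chi(\theta_kij)$ and $\frac12\chi(\theta_k(i+t_k)j)$, respectively. In both cases the product over $k$ is positive, so the overlap is $2^{-\kappa}$.
\end{Example}

\subsection{Dominant approximations}

If several frames are far apart, then the dominant approximations of a combination of their atoms lie near atoms. Estimates of this kind are familiar for nearly odeco tensors, see \cite{MHG15}. We need an exact statement.

\begin{Lemma}\label{lem:dominant}
There exists $M_0=M_0(d,\tau)$ with the following property. Let $x_p$ range over the atoms of $M\geq M_0$ frames in $\R^n$. Assume that $|\langle x_p^{(k)},x_q^{(k)}\rangle|\leq4^{2-M}$ for all $k$ whenever $x_p,x_q$ belong to different frames. Let $\sS=\sum_p\gamma_px_p$, with $\gamma=\max_p|\gamma_p|>0$.
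\begin{enumerate}
\item The tensor $\sS$ is nonzero.
\item Suppose that each atom $x_p$ with $|\gamma_p|>\tau\gamma/2$ is a singular vector tuple of $\sS$. Then every dominant approximation of $\sS$ equals $\langle\sS,x_p\rangle x_p$ for one of these atoms.
\end{enumerate}
\end{Lemma}

\begin{proof}
Scale so that $\gamma=1$, and put $\mu=4^{2-M}$ and $\nu=M\mu$. We take $M$ large throughout, and use that $\nu$ decays exponentially in $M$. Let $\sR^p=\sS-\gamma_px_p$. For unit vectors $v,w$ and $k\neq l$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\sum_{q}\big|\langle x_q^{(k)},v\rangle\langle x_q^{(l)},w\rangle\big|\leq1,
\end{equation}
where the sum runs over one frame. Since $d\geq3$, it follows that for unit vectors $v^{(1)},\dots,v^{(d)}$,
\begin{equation}\label{eq:rest}
|\sR^p(v^{(1)},\dots,v^{(d)})|\leq
\begin{cases}
M&\text{always},\\
\nu&\text{if }v^{(k)}=x_p^{(k)}\text{ for some }k.
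\end{cases}
\end{equation}
In particular $\|\sS\|_\sigma\geq1-\nu$, which proves (1).

Let $\lambda u$ be dominant, with signs chosen so that $\lambda\geq\tau(1-\nu)$. Put $b_{p,k}=\langle u^{(k)},x_p^{(k)}\rangle$. Pairing $\sS_k(u)=\lambda u^{(k)}$ with $x_p^{(k)}$, and then multiplying by $b_{p,k}$, we obtain
\begin{equation}\label{eq:approx}
\Big|\lambda b_{p,k}-\gamma_p\prod_{l\neq k}b_{p,l}\Big|\leq\nu,
\qquad
\big|\lambda b_{p,k}^2-\gamma_p\langle x_p,u\rangle\big|\leq\nu.
\end{equation}
Call $p$ \emph{large} if $b_p=\max_k|b_{p,k}|$ exceeds $\sqrt\nu$. For such $p$, the first inequality gives $b_p^{\kappa}\geq\lambda-\sqrt\nu$, and the second gives $b_{p,1}^2\geq b_p^2-2\nu/\lambda$. Our assumption on $\tau$ says that $\tau^{2/\kappa}>1/2$, so $b_{p,1}^2>(1+\mu)/2$. On the other hand, distinct atoms satisfy $b_{p,1}^2+b_{q,1}^2\leq1+\mu$. Hence at most one index is large.

By \eqref{eq:CS}, the indices that are not large contribute at most $M\sqrt\nu$ in absolute value to $\lambda=\sum_q\gamma_q\langle x_q,u\rangle$. So there is exactly one large index $p$, and $|\lambda-\gamma_p\langle x_p,u\rangle|\leq M\sqrt\nu$. Thus $|\gamma_p|>\tau/2$, and $x_p$ is a singular vector tuple of $\sS$.

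Write $u^{(k)}=b_{p,k}x_p^{(k)}+w^{(k)}$, and choose $k$ for which $\zeta=\|w^{(k)}\|$ is largest. By \eqref{eq:approx} we have $\zeta^2=1-b_{p,k}^2\leq2M\sqrt\nu/\lambda$. Pairing $\sS_k(u)=\lambda u^{(k)}$ with $w^{(k)}$ gives
\[
\lambda\zeta^2=\sR^p(u^{(1)},\dots,w^{(k)},\dots,u^{(d)}).
\]
Expand the other $d-1$ arguments. The term with no further $w^{(l)}$ vanishes, since $x_p$ is a singular vector tuple. By \eqref{eq:rest}, the term containing every $w^{(l)}$ is at most $M\zeta^3$, and each remaining term is at most $\nu\zeta^2$. Therefore $\lambda\zeta^2\leq(M\zeta+2^{d-1}\nu)\zeta^2$. The bracket is smaller than $\lambda$ for large $M$, so $\zeta=0$ and $u=\pm x_p$.
\end{proof}

\subsection{Prescribing the overlaps}

Example~\ref{ex:hadamard} only produces overlaps of the form $\pm h^{-\kappa}$. We obtain other values as sums of these, using the following expansion.

\begin{Lemma}\label{lem:expansion}
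Let $f\in\QQ(s)$ with $f(0)=0$. There is an identity of rational functions in $N$,
\[
f(N^{-\kappa})=\sum_e\varsigma_e\big(N^{b_e}P_e(N)\big)^{-\kappa},
\]
with finitely many terms, where $\varsigma_e=\pm1$, each $P_e\in\ZZ[N]$ has positive leading coefficient, and each $b_e$ is an integer greater than $2\deg P_e$.
\end{Lemma}

\begin{proof}
Write $f=p/q^\kappa$ with $p,q\in\QQ[s]$, $p(0)=0$ and $q(0)=1$. Put $j=\kappa\deg q$ and $g=1-q^\kappa$, so that $g(0)=0$. The identity
\[
f=p\sum_{0\leq i<3j}g^i+\frac{p\,g^{3j}}{q^\kappa}
\]
expresses $f$ as a rational linear combination of functions $s^i$ with $i\geq1$ and $s^i/q^\kappa$ with $i>3j$. At $s=N^{-\kappa}$ these become $(N^i)^{-\kappa}$ and $(N^{i-j}P)^{-\kappa}$, where $P=N^jq(N^{-\kappa})$ is a monic polynomial of degree $j$. It remains to treat a term $c\,(N^bP)^{-\kappa}$ with $c\in\QQ$, with $P\in\QQ[N]$ monic, and with $b>2\deg P$. Choose a positive integer $D$ such that $DP\in\ZZ[N]$ and $cD^\kappa\in\ZZ$. The term is then a sum of $|c|D^\kappa$ copies of $\pm(N^bDP)^{-\kappa}$.
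\end{proof}

\begin{Definition}\label{def:update}
A \emph{network} is a nonzero symmetric $m\times m$ matrix $H$ with zero diagonal, whose entries lie in $\QQ(s)$ and vanish at $s=0$. A nonempty set $\sI\subseteq[m]$ is \emph{independent} if $H_{\alpha\beta}$ is identically zero for all $\alpha,\beta\in\sI$. Fix a value of $s$. For $c,c'\in\R^m$, we write $c\to c'$, and call this an \emph{update}, if there is an independent set $\sI$ such that
\[
c'_\alpha=\begin{cases}(Hc)_\alpha&\text{if }\alpha\in\sI,\\ c_\alpha&\text{if }\alpha\notin\sI,\end{cases}
\qquad\rho:=\min_{\alpha\in\sI}|c_\alpha|>0,\qquad\|c'\|_\infty\leq\frac{\tau\rho}{2}.
\]
\end{Definition}

An update applies one step of coordinate descent for $G=I-H$ to each coordinate in $\sI$. We now show that deflation performs updates exactly. We use a theorem of Seberry Wallis \cite{Wal76}: for integers $q>3$ and $t>2\log_2(q-3)$, there is a Hadamard matrix of order $2^tq$.

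\begin{Proposition}\label{prop:realize}
Let $H$ be a network. There are arbitrarily small rational $s>0$ for which there exist $n$ and linearly independent rational tensors $\sY_1,\dots,\sY_m\in(\R^n)^{\otimes d}$ with the following property. Write $\sY(c)=\sum_\alpha c_\alpha\sY_\alpha$. If $c\to c'$, then every $\tau$-run on $\sY(c)$ reaches $\sY(c')$ after a finite, positive number of steps.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:expansion} to each nonzero function $-H_{\alpha\beta}$ with $\alpha<\beta$. Regard each term $e$ of the expansion as an edge joining $\alpha$ and $\beta$, and let $E$ be the set of all edges. By adding pairs of cancelling terms to one expansion, we may assume that $M=m2^{|E|}$ is at least $M_0$. Define a graph on the $M$ vertices $(\alpha,J)$, where $\alpha\in[m]$ and $J\subseteq E$. The vertices $(\alpha,J)$ and $(\beta,J')$ are adjacent if the symmetric difference of $J$ and $J'$ is a single edge, and this edge joins $\alpha$ and $\beta$. Thus a vertex over $\alpha$ has one neighbor over $\beta$ for each edge joining $\alpha$ and $\beta$.

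Let $N$ be a power of two, and set $s=N^{-\kappa}$ and $h_e=4^{2-M}N^{b_e}P_e(N)$. Note that $M$ does not depend on $N$, and that $b_e>2\deg P_e$. For large $N$, the theorem above with $q=4P_e(N)$ shows that each $h_e$ is the order of a Hadamard matrix.

We assign to each vertex $v$ a frame $F_v$. It is a Kronecker product with one component for each $e\in E$ and one component for each unordered pair of distinct vertices.
\begin{itemize}
\item In the component of $e$, the vertex $(\alpha,J)$ receives the identity frame if $e\notin J$. Otherwise it receives the frame of Example~\ref{ex:hadamard} with order $h_e$ and sign $\varsigma_e$.
\item In the component of $\{v,w\}$ we use Example~\ref{ex:F4}. If $v$ and $w$ are adjacent, both receive $\Phi_0$. If not, one receives $\Phi_0$ and the other $\Phi_1$. All remaining vertices receive $\Phi_2$.
\end{itemize}
Fix $v\neq w$. There are $2(M-2)$ pairs that contain exactly one of $v,w$. In each of their components, the matrices $W^{(k)}$ have entries $\pm1/2$ and the overlap is $2^{-\kappa}$. In particular, the frames $F_v$ satisfy the bound on inner products in Lemma~\ref{lem:dominant}. The pairs containing neither vertex contribute overlap $1$. Multiplying over all components, we find that $F_v$ and $F_w$ have overlap $0$ if $v,w$ are not adjacent. If they are adjacent via the edge $e$, the overlap is
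\[
\varsigma_e\big(4^{M-2}h_e\big)^{-\kappa}=\varsigma_e\big(N^{b_e}P_e(N)\big)^{-\kappa}.
\]

Let $\sY_\alpha$ be the sum of the tensors $\sY_{F_v}$ for $v$ over $\alpha$. These tensors are rational, and they are linearly independent by Lemma~\ref{lem:dominant}(1). By Lemma~\ref{lem:overlap}, each atom over $\alpha$ is a singular vector tuple of $\sY_\beta$, with singular value $1$ if $\beta=\alpha$ and $-H_{\alpha\beta}$ otherwise. Hence it is a singular vector tuple of $\sY(c)$ with singular value $c_\alpha-(Hc)_\alpha$. Subtracting this multiple of the atom changes its coefficient from $c_\alpha$ to $(Hc)_\alpha$.

Now let $c\to c'$, with $\sI$ and $\rho$ as in Definition~\ref{def:update}. No two vertices over $\sI$ are adjacent, so any two atoms over $\sI$ are orthogonal in at least two factors. Suppose that a $\tau$-run on $\sY(c)$ has so far made the above change to a proper subset of these atoms, possibly empty, and nothing else. The untreated atoms over $\sI$ are still singular vector tuples of the residual, with unchanged singular values. Their coefficients have absolute value at least $\rho$, while all other coefficients have absolute value at most $\tau\rho/2$. By Lemma~\ref{lem:dominant}, the residual is nonzero and the next step treats one more atom over $\sI$. Once all of them are treated, the residual is $\sY(c')$.
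\end{proof}

\section{Simulating register machines}\label{sec:machines}

In this section we prove Theorems~\ref{thm:universal} and~\ref{thm:descent}. We first encode a computation as a sequence of vectors, and then generate that sequence by updates in a network. That piecewise linear maps can simulate machines is classical \cite{Moo90,KCG94,SS95}, and we borrow from this literature the idea of storing unbounded data in the digits of a bounded number. Simulations by symmetric networks have been studied for Hopfield nets, see \cite{SO03}. The difficulty in our setting is that each update is linear, so all branching must come from the choice of the set $\sI$. In addition, halting must produce the zero vector exactly.

\subsection{Encoding a computation}

A \emph{register machine} has $\ell$ registers holding natural numbers and a finite set of states. Each state $q$ carries one of three instructions:
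\begin{itemize}
\item add $1$, $0$ or $-1$ to a specified register and go to a state $q^+$;
\item \emph{test} a register $i(q)$, and go to $q^0$ if it is zero and to $q^+$ if it is not;
\item halt.
\end{itemize}
The program never subtracts from an empty register. For each recursively enumerable $\Omega$, there is a machine that, started with registers $(a,0,\dots,0)$, halts if and only if $a\in\Omega$ \cite{Min67}.

In the next lemma, some coordinates of $\R^r$ are designated as \emph{gates}. A gate becomes small when a test finds an empty register. This will cause it to be left out of an update.

\begin{Lemma}\label{lem:encode}
Let $\Omega\subseteq\NN$ be recursively enumerable. There exist an $r\times r$ matrix $A$ over $\QQ[\eps]$, a set of gates $\Gamma\subsetneq[r]$, and $z_A,z_B\in\QQ[\eps]^r$ with the following properties.
\begin{enumerate}
\item The $\Gamma\times\Gamma$ block of $A(I-\eps A)^{-1}$ is the identity matrix.
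\item For all sufficiently small $\eps>0$, the following holds for every $a\in\NN$. There is a sequence $z_0,z_1,\dots$ with $z_0=z_A+2^{-a}z_B$ that ends at the zero vector if $a\in\Omega$ and is infinite otherwise. For consecutive terms $z_t,z_{t+1}$, each coordinate $\alpha$ is either
\begin{align*}
&\text{open:}&&z_{t,\alpha}\in[\tfrac14,4]\quad\text{and}\quad z_{t+1,\alpha}=(Az_t)_\alpha,\qquad\text{or}\\
&\text{closed:}&&\alpha\in\Gamma\quad\text{and}\quad z_{t,\alpha}=\eps z_{t+1,\alpha}\in[0,4\eps].
\end{align*}
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a machine for $\Omega$. By inserting instructions that add $0$, we arrange that the successors $q^0,q^+$ of a test are never tests. We also let each test $q$ take two time steps, by passing through a new \emph{waiting state} $\hat q$. Encode the state $q$ and register contents $m_1,\dots,m_\ell$ as
\[
y=e_q\otimes w,\qquad w=(w_0,\dots,w_\ell)=(1,2^{-m_1},\dots,2^{-m_\ell}).
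\]
Define a linear map $R$ that runs the machine as if no test ever found a zero. It sends $e_q\otimes w$ to $e_{q^+}\otimes D_qw$ if $q$ is an addition, where $D_q$ is the appropriate diagonal matrix. For a test $q$ it sends $e_q\otimes w\mapsto e_{\hat q}\otimes w\mapsto e_{q^+}\otimes w$. For a halting state $q$ it sends $e_q\otimes w$ to zero.

Let $\Gamma$ be the set of pairs $(q,j)$ with $q$ a test and $0\leq j\leq\ell$. Define linear maps $B$ and $C_0$ by $Be_{(q,j)}=(e_{q^0}-e_{q^+})\otimes e_j$ and
\[
\big(C_0(e_p\otimes w)\big)_{(q,j)}=
\begin{cases}
w_0&\text{if }p\neq q,\\
w_0-w_{i(q)}+\eps\big((2-\eps)w_0+w_j\big)&\text{if }p=q.
\end{cases}
\]
Since successors of tests are not tests, $C_0B=0$. Put $C=C_0(I-\eps R)$. Our vectors $z$ are triples $(x,y,\eta)$ with $x,\eta\in\R^\Gamma$, and the gates are the coordinates of $x$. Define
\[
A(x,y,\eta)=(Cy'+\xi,\;y',\;\xi),\qquad\text{where}\quad\xi=x-Cy-\eta,\quad y'=Ry+B\xi.
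\]
Then $A(x,0,0)=(CBx+x,Bx,x)$, and $A^j(x,0,0)=(CR^{j-1}Bx,R^{j-1}Bx,0)$ for $j\geq2$. So the gate block of $A(I-\eps A)^{-1}=\sum_{j\geq1}\eps^{j-1}A^j$ is
\[
I+C(I-\eps R)^{-1}B=I+C_0B=I.
\]
This proves (1).

Run the machine on input $a$, and let $y_t=e_{q_t}\otimes w_t$ encode its configuration at time $t$. If $q_{T-1}$ is a halting state, end the sequence with $y_T=0$. Declare the gate $(q,j)$ closed at time $t$ if $q_t=q$ and register $i(q)$ is zero, and declare all other coordinates open. Let $\xi_{t+1}\in\R^\Gamma$ have entry $w_{t,j}$ at each gate $(q,j)$ closed at time $t$, and zeros elsewhere. Put $\xi_0=\xi_{-1}=0$. Then $\xi_t$ vanishes unless $q_t$ is a waiting state, and $y_{t+1}=Ry_t+B\xi_t$. Define
\[
z_t=(Cy_t+\xi_t+\xi_{t-1},\;y_t,\;\xi_{t-1}).
\]
The vector $z_0$ is an affine function of $2^{-a}$, and $z_T=0$ if the machine halts. We have $z_{t+1}=Az_t+(\xi_{t+1},0,0)$, so $z_{t+1}$ and $Az_t$ agree in the open coordinates.

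At an open gate $(q,j)$, the entry of $Cy_t$ is $1+O(\eps)$ if $q_t\neq q$. If $q_t=q$, it is $1-w_{t,i(q)}+O(\eps)$ with $w_{t,i(q)}\leq1/2$. The error terms are uniform in $a$ and $t$, since the entries of $y_t$ lie in $[0,1]$. Hence the open gates of $z_t$ lie in $[\frac14,4]$ for small $\eps$.

If $(q,j)$ is closed at time $t$, then $\xi_t=\xi_{t-1}=0$, since a test never follows a waiting state. Using $Ry_t=y_{t+1}=e_{\hat q}\otimes w_t$ and $Ry_{t+1}=e_{q^+}\otimes w_t$, we compute
\[
z_{t,(q,j)}=\eps(2-\eps+w_{t,j})-\eps,\qquad z_{t+1,(q,j)}=1-\eps+w_{t,j}.
\]
This is the required condition for a closed coordinate.

The coordinates outside $\Gamma$ lie in $[0,1]$. Add to each of them the linear form $\sum_qy_{q,0}$, which equals $1$ on every nonzero $z_t$. This is an invertible linear change of the coordinates outside $\Gamma$, and it moves their values into $[1,2]$. Conjugating $A$ accordingly preserves the other properties.
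\end{proof}

\subsection{From a computation to a network}

We now replace $A$ by a symmetric matrix, at the cost of storing $z_t$ three times. To stay over the rationals we use a theorem of Pourchet \cite{Pou71}: a polynomial in $\QQ[s]$ that is nonnegative on $\R$ is a sum of five squares in $\QQ[s]$.

\begin{Proposition}\label{prop:network}
Let $\Omega\subseteq\NN$ be recursively enumerable. There is a network $H$ such that, for each sufficiently small rational $s>0$, there exist rational vectors $c_A,c_B$ with the following property. For every $a\in\NN$, there is a chain of updates starting at $2^ac_A+c_B$ that ends at zero if $a\in\Omega$ and is infinite otherwise.
\end{Proposition}

\begin{proof}
Take $A$ and $\Gamma$ from Lemma~\ref{lem:encode}, and list the gates first. Let $P$ be the rectangular matrix that deletes the gate coordinates. Fix an integer $L\geq32/\tau$, and set $U=LP$ and $\Sigma=I+U^\top U$. By Lemma~\ref{lem:encode}(1), the gate rows of $A(I-\eps A)^{-1}$ have the form $(I\;\;Z)$. They are the gate rows of the symmetric matrix
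\[
Q_0=\begin{pmatrix}I&Z\\Z^\top&Z^\top Z+I\end{pmatrix},
\]
which is positive definite at $\eps=0$. Choose a positive integer $\Lambda$ such that $z^\top Q_0z<\Lambda^2/64$ at $\eps=0$ for all $z\in[0,4]^r$. The last coordinate is not a gate, so $Q=Q_0+5r\Lambda^2e_re_r^\top$ has the same gate rows as $Q_0$. Define matrices over $\QQ(\eps)$ by
\[
X=\Sigma A-Q(I-\eps A),\qquad\Pi=Q-\eps A^\top(\Sigma+\eps Q)A.
\]
The gate rows of both $\Sigma A$ and $Q(I-\eps A)$ equal those of $A$. So the gate rows of $X$ vanish, and $X=U^\top J$ with $J=L^{-1}PX$. Since $Q$ and $\Sigma$ are symmetric, expanding gives
\begin{equation}\label{eq:Pi}
\Sigma A-X-\eps X^\top A=\Pi.
\end{equation}

Next we factor $\Pi$. The symmetric matrix $\Pi_0=\Pi-5r\Lambda^2e_re_r^\top$ equals $Q_0$ at $\eps=0$. Choose a rational $\delta_0>0$ such that, for $0\leq\eps\leq\delta_0^2$, the matrix $\Pi_0$ is defined, is positive definite, and satisfies $z^\top\Pi_0z\leq\Lambda^2/64$ on $[0,4]^r$. Substitute
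\[
\delta=\frac{\delta_0s}{1+s^2},\qquad\eps=\delta^2.
\]
Now $\Pi_0$ is a matrix over $\QQ(s)$ that is positive definite for all real $s$. The pivots of its symmetric Gaussian elimination are rational functions that are positive on $\R$. Writing $f/g=fg/g^2$ and applying Pourchet's theorem, we express each pivot as a sum of five squares in $\QQ(s)$. Hence $\Pi_0=\sum_{i=1}^{5r}v_iv_i^\top$ with $v_i\in\QQ(s)^r$. The $v_i$ have no real poles, because the diagonal of $\Pi_0$ bounds the squares of their entries.

Let $V$ be the matrix whose $20r$ rows are the vectors $\frac12(\Lambda e_r\pm v_i)^\top$, each taken twice. Then $V^\top V=\Pi$. For $z\in[0,4]^r$ we have $|v_i^\top z|\leq\Lambda/8$. Therefore
\begin{equation}\label{eq:alive}
\text{all entries of }Vz\text{ are at least }\Lambda/16\quad\text{if }z\in[0,4]^r\text{ and }z_r\geq\tfrac14.
\end{equation}
Put $K_1=(UA-J)\Pi^{-1}V^\top$ and $K_2=(A-\eps X^\top A)\Pi^{-1}V^\top$. Using $V^\top V=\Pi$, $X=U^\top J$ and \eqref{eq:Pi}, we get
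\begin{equation}\label{eq:three}
J+K_1V=UA,\qquad\eps J^\top UA+K_2V=A,\qquad K_1^\top U+K_2^\top=V.
\end{equation}
The matrices $J,K_1,K_2$ are regular at $s=0$ and not all zero. So we obtain a network
\[
H=\begin{pmatrix}0&\eps J&\delta K_1\\ \eps J^\top&0&\delta K_2\\ \delta K_1^\top&\delta K_2^\top&0\end{pmatrix},
\]
in which each of the three blocks of indices is independent.

Let $c(z)=(Uz,z,\delta Vz)$, and let $z=z_t$ and $z'=z_{t+1}$ be consecutive terms from Lemma~\ref{lem:encode}. We claim that, for small $s>0$, there are updates
\begin{equation}\label{eq:sweep}
c(z)\;\to\;(\eps Uz',\,z,\,\delta Vz)\;\to\;(\eps Uz',\,\eps z',\,\delta Vz)\;\to\;\eps\,c(z').
\end{equation}
The estimates below are uniform in $a$ and $t$, since $z,z'\in[0,4]^r$.

For the first update, take $\sI$ to be the first block. By \eqref{eq:three}, its new value is $\eps(J+K_1V)z=\eps UAz$. This equals $\eps Uz'$, since coordinates outside $\Gamma$ are open. Here $\rho\geq L/4\geq8/\tau$, and all entries of the new vector have absolute value at most $4$.

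For the second, take $\sI$ to be the open coordinates of the second block. They are replaced by the corresponding entries of $\eps(\eps J^\top UA+K_2V)z=\eps Az$, which are those of $\eps z'$. The closed coordinates already agree with $\eps z'$. Here $\rho\geq1/4$, and the new vector is $O(\delta)$.

For the third, take $\sI$ to be the third block. Its new value is $\eps\delta(K_1^\top U+K_2^\top)z'=\eps\delta Vz'$. Here $\rho\geq\delta\Lambda/16$ by \eqref{eq:alive}, and the new vector is $O(\delta^2)$. This proves \eqref{eq:sweep}.

Updates are preserved by positive scaling. Concatenating \eqref{eq:sweep} gives a chain through the vectors $2^a\eps^tc(z_t)$. We take $c_A=c(z_A)$ and $c_B=c(z_B)$.
\end{proof}

\subsection{Undecidability}

\universal*
\begin{proof}
Let $H$ be the network of Proposition~\ref{prop:network}. Choose $s$ to which both that proposition and Proposition~\ref{prop:realize} apply. Put $\sA=\sY(c_A)$ and $\sB=\sY(c_B)$. Every $\tau$-run on $2^a\sA+\sB$ passes through $\sY(c)$ for each vector $c$ in the chain of updates starting at $2^ac_A+c_B$. If $a\in\Omega$, the chain ends at zero and the run terminates. Otherwise the chain is infinite, and so is the run, since each update takes at least one step. Finally, multiply $\sA$ and $\sB$ by a common denominator.
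\end{proof}

\undecidable*
\begin{proof}
Apply Theorem~\ref{thm:universal} with $\tau=1$ and an undecidable set $\Omega$. Padding a tensor with zeros does not change its runs, because the factors of a critical rank-one approximation are multiples of contractions of the tensor. This gives (1). For a given $r$, the existence of a terminating $1$-run of length at most $r$ is a first-order statement over $\R$, so it is decidable \cite{Tar51}. Thus (1) implies (2). A semialgebraic set meets the line $\{t\sA+\sB\}$ in finitely many points and intervals. So if (3) failed, $\Omega$ would be finite or cofinite.
\end{proof}

\descent*
\begin{proof}
Apply Proposition~\ref{prop:network} with $\tau=1$. Take $s$ so small that the absolute row sums of $H$ are less than $1/4$, and clear the denominators of $c_A,c_B$. Then $G=I-H$ is positive definite, and a step of coordinate descent replaces $c_\alpha$ by $(Hc)_\alpha$. Suppose that an update has been carried out on a proper subset of its set $\sI$, giving a vector $c$ with $\|c\|_\infty=\gamma$. Some untreated index of $\sI$ has $|c_\alpha|=\gamma$, and hence $|(Gc)_\alpha|>3\gamma/4$. Each index that is treated or lies outside $\sI$ has $|c_\beta|\leq\gamma/2$, and hence $|(Gc)_\beta|<3\gamma/4$. So the greedy rule picks an untreated index of $\sI$. As $\sI$ is independent, the order of these steps does not affect the result. Greedy coordinate descent therefore follows the chain of updates.
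\end{proof}

\begin{Remark}
The atoms over an independent set are pairwise orthogonal in at least two factors, and our network consists of three independent blocks. Hence each tensor $2^a\sA+\sB$ is a sum of three two-orthogonal tensors. Termination is thus undecidable for sums of only three tensors from the class studied in \cite{RHST24}.
\end{Remark}

\section{Arbitrary critical approximations}\label{sec:critical}

In this section $\tau=0$, and we prove Theorem~\ref{thm:density}. The main tool lets us fill in a zero entry of a decomposable tensor, using two extra dimensions in each factor. Suppose that $V_k\subseteq V_k'$ are Euclidean spaces for $k\in[d]$. Call a tensor in $\bigotimes_kV_k'$ \emph{invisible} from $\bigotimes_kV_k$ if it is a sum of rank-one tensors, each having its $k$-th factor orthogonal to $V_k$ for at least two indices $k$. An invisible tensor lies in $\sN_u$ for every rank-one $u\in\bigotimes_kV_k$.

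\begin{Lemma}\label{lem:fill}
Let $\sS\in\bigotimes_kV_k$ be decomposable, let $u\in\bigotimes_kV_k$ be a product of unit vectors with $\langle\sS,u\rangle=0$, and let $t\in\R$. There is a tensor $\sC\in\bigotimes_k(V_k\oplus\R^2)$, invisible from $\bigotimes_kV_k$, such that $\sS+tu+\sC$ is decomposable. Its norm is at most $C_d(\|\sS\|+|t|)$, where $C_d$ depends only on $d$.
\end{Lemma}

\begin{proof}
Let $p^{(k)},q^{(k)}$ be an orthonormal basis of the new plane in the $k$-th factor, and read factor indices modulo $d$. Put $g^{(k)}=\sS_k(u)$, which is orthogonal to $u^{(k)}$. Let $h_k$ be the tensor obtained from $u$ by replacing its factors in positions $k,k+1,k+2$ with $-2g^{(k)},p^{(k+1)},q^{(k+2)}$. Let $u_\pm$ be the rank-one tensors with factors
\[
u_\pm^{(k)}=u^{(k)}\pm\tfrac1{\sqrt2}\big(p^{(k)}+q^{(k)}\big).
\]
They are orthogonal to each other in every factor. We have $\sS_k(u_\pm)=g^{(k)}$ and $(h_k)_k(u_\pm)=-g^{(k)}$. For $l\neq k$ we have $(h_l)_k(u_\pm)=0$, because $g^{(l)}\perp u_\pm^{(l)}$. Thus $\sS+\sum_lh_l$ lies in both $\sN_{u_+}$ and $\sN_{u_-}$. Consider
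\[
\sS'=\sS+\sum_{k=1}^dh_k+\frac t2u_-+\frac t2u_+.
\]
Omitting any zero terms, a run on $\sS'$ may subtract $\frac t2u_+$ and then $\frac t2u_-$. It may then subtract the $h_k$, since $h_k$ is orthogonal in positions $k+1$ and $k+2$ to every other $h_l$ and to every rank-one tensor in $\bigotimes_kV_k$. What remains is $\sS$, so $\sS'$ is decomposable.

In the expansion of $u_++u_-$, the terms with an odd number of new factors cancel. Hence $\sC=\sS'-\sS-tu$ is invisible. The norm bound follows from $\|g^{(k)}\|\leq\|\sS\|$.
\end{proof}

We also need a tensor that is not decomposable. Call a $2\times2\times2$ tensor \emph{persistent} if, in suitable orthonormal bases of the three factors, it equals
\begin{equation}\label{eq:persistent}
\lambda_1e_{011}+\lambda_2e_{101}+\lambda_3e_{110}+\mu e_{111},\qquad\lambda_1\lambda_2\lambda_3\mu\neq0.
\end{equation}
The proof below uses Cayley's hyperdeterminant, as does the analysis of a single deflation step in \cite{SC10}.

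\begin{Lemma}\label{lem:persistent}
Subtracting a critical rank-one approximation from a persistent tensor gives a persistent tensor. In particular, persistent tensors are not decomposable.
\end{Lemma}

\begin{proof}
Let $\sS$ be as in \eqref{eq:persistent}. For nonzero $v,w\in\R^2$, the equation $\sS(\cdot,v,w)=0$ gives $v_1w_1=0$ and $\lambda_2v_0w_1+\lambda_3v_1w_0=0$, so $v_1=w_1=0$. By symmetry, $e_{000}$ is the only rank-one tensor $u$, up to scale, with $\sS\in\sN_u$. Since $\mu\neq0$, the tensor $\sS$ has nonzero inner product with the product of three unit vectors perpendicular to the factors of this $u$.

Take a critical rank-one approximation of $\sS$, and choose orthonormal bases in which it is $te'_{000}$, with $t\neq0$. Then
\[
\sS=te'_{000}+\lambda'_1e'_{011}+\lambda'_2e'_{101}+\lambda'_3e'_{110}+\mu'e'_{111}.
\]
The hyperdeterminant of $\sS$ is zero, by \eqref{eq:persistent}. In the new bases it equals $t^2\mu'^2+4t\lambda_1'\lambda_2'\lambda_3'$. So if the residual is not persistent, then $\mu'=0$ and some $\lambda_i'=0$, say $\lambda_3'=0$. But then $\sS\in\sN_{e'_{110}}$ and $\langle\sS,e'_{001}\rangle=0$, contradicting the first paragraph.
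\end{proof}

\density*
\begin{proof}
Let $\sR\in\R^{n_1}\otimes\cdots\otimes\R^{n_d}$. Starting from the zero tensor, apply Lemma~\ref{lem:fill} once for each entry of $\sR$. Invisible tensors do not affect the entries in the original format, so each entry is still zero when its turn comes. We obtain an invisible tensor $\sC(\sR)$ in the padded format such that $\sR+\sC(\sR)$ is decomposable. Moreover $\|\sC(\sR)\|=O(\|\sR\|)$, with a constant that depends only on the format.

Given $\T$, let $\sR^j$ be its residual after $j$ steps of a $1$-run, with $\sR^j=0$ if the run has ended. Then $\sR^j\to0$ by \cite[Proposition 2.6]{RHST24}. Since $\sC(\sR^j)$ is invisible, the same steps begin a $0$-run on $\T+\sC(\sR^j)$, and they lead to $\sR^j+\sC(\sR^j)$. Hence the tensors $\T+\sC(\sR^j)$ are decomposable, and they converge to $\T$.

For the second statement, let $\T$ be persistent. By Lemma~\ref{lem:persistent}, each $\sR^j$ has the form \eqref{eq:persistent}. The sum of its first three terms is two-orthogonal, hence decomposable, and is orthogonal to $e_{111}$. So a single application of Lemma~\ref{lem:fill} suffices, and $\T$ is a limit of decomposable tensors in $(\R^4)^{\otimes3}$. By Lemma~\ref{lem:persistent}, $\T$ itself is not decomposable.

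It therefore suffices to show that, for each $r$, the tensors with a terminating $0$-run of length at most $r$ form a closed set. These are the sums $\sum_{i=1}^r\lambda_iu_i$, where each $u_i$ is a product of unit vectors, the $\lambda_i$ may vanish, and
\[
\lambda_i\sum_{j>i}\lambda_ju_j\in\sN_{u_i}\qquad\text{for all }i.
\]
These conditions are closed. They imply that the sum has squared norm $\sum_i\lambda_i^2$, so the parameters stay bounded along a convergent sequence. Passing to a subsequence completes the proof.
\end{proof}

\subsection*{Open questions}
The dimension $n$ produced by the proof of Theorem~\ref{thm:universal} is enormous, and we do not know the smallest format in which greedy decomposability is undecidable. The proof controls only the dominant critical points, so the decidability of decomposability with $\tau=0$ is left open. Theorem~\ref{thm:density} shows that it cannot be obtained from a length bound that depends only on the format. That theorem concerns Euclidean closures, and it does not determine whether the chain of Zariski closures introduced in \cite{HT23} stabilizes. Finally, we ask whether the decomposable tensors are dense, without padding, in all sufficiently large formats.

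\end{document}
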